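\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Closed equations for isotropic diffusion at constant speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the isotropic Markovian generalizations of the Telegrapher process to $d\ge2$ dimensions whose probability density obeys, behind the ballistic front, a linear partial differential equation with constant coefficients. Such an equation exists if and only if $d$ is even and the particle scatters at Poisson times with a polynomial phase function. For a phase function of degree $N$ we derive the equation explicitly and prove that its order, $2N+\max(2,d-2)$, is the lowest possible. The order is thus linear in $d$, against $2^d$ for the hypercube model, and the angular symmetry is exact at finite $d$. In odd dimensions closed equations are recovered by using Erlang free paths.
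\end{abstract}

\maketitle

\section{Introduction}

A photon in a turbid medium keeps its speed and loses its direction only gradually. The diffusion equation respects neither fact, and fails over the first few mean free paths. The radiative transfer equation respects both, but it carries the direction as an extra variable. One would like an exact local equation for the probability density $P(\mathbf r,t)$ alone. On a line this is the Telegrapher equation \cite{goldstein},
\begin{equation}
\partial_t^2P+\Gamma\,\partial_tP-c^2\partial_x^2P=0 .
\end{equation}
Replacing $\partial_x^2$ by the Laplacian $\Delta$ \cite{durian} gives only an approximation, whose solutions can become negative \cite{porra}.

Exact equations in higher dimensions have mostly been obtained by allowing only finitely many directions \cite{boguna,turbin,cinque}. Ramakrishna and Kumar \cite{rk} let the particle move along the diagonals of a hypercube and obtained an equation of order $2^d$. Their model has no angular symmetry, and they argued that it approaches a true diffusion at constant speed only as $d\to\infty$.

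Much less is known for isotropic processes. With uniform scattering at Poisson times, the density is known explicitly for $d=2,4,6$ (see \cite{stadje,paasschens} and the recent account in \cite{kolesnik26}). For $d=2$ it solves the Telegrapher equation inside the light cone \cite{ko}. For $d\ge3$, Kolesnik and Pinsky \cite{kp} found governing operators in the form of infinite series. Garra and Orsingher \cite{garra} obtained finite-order equations for flights with Dirichlet steps, after multiplying the density by a function of time. They also showed that a three-dimensional flight that turns at every second Poisson event obeys the Telegrapher equation. These results all concern particular processes with uniform scattering, and we know of no classification.

In this paper we give the classification for all isotropic Markovian velocities. By a \emph{closed equation} we mean an identity $M(\partial_t,\nabla)P=0$, with $M$ a nonzero polynomial with constant coefficients, that holds in the sense of distributions inside the light cone. Our main result is the following.

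\begin{quote}
\emph{Let $d\ge2$, and let the velocity be any non-constant isotropic Markov process on a sphere. A closed equation exists if and only if $d$ is even and the particle scatters at Poisson times with a phase function that is a polynomial in the cosine of the scattering angle. If this polynomial has degree $N$, the operators that annihilate $P$ inside the cone are exactly the multiples of the operator $Q$ of Eq.~(\ref{Q}), whose order is $2N+\max(2,d-2)$.}
\end{quote}

Section~\ref{sec:process} sets up the process. The equation is derived in Sec.~\ref{sec:even}. Section~\ref{sec:none} shows that there are no others, and also that an equation valid across the front requires finitely many directions. Section~\ref{sec:erlang} gives isotropic processes with memory that have closed equations in odd dimensions.

\section{The isotropic process and its transform}
\label{sec:process}

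We set $c=1$. Let $\mathbf v(t)$ be a time-homogeneous, right-continuous Markov process on the unit sphere in $d$ dimensions, with transition probabilities invariant under rotations and reflections. Let $\mathbf v(0)$ be uniform, and let $P$ be the law of $\mathbf r(t)=\int_0^t\mathbf v\,dt'$. The interior of the light cone is $\Omega=\{|\mathbf r|<t\}$.

By symmetry, spherical harmonics of degree $l$ relax as $e^{-\sigma_lt}$, with $\sigma_0=0$ and $\sigma_l\ge0$. We assume that the $\sigma_l$ are not all zero. For scattering at a rate $\lambda$ one has $\sigma_l=\lambda(1-g_l)$, where $g_l$ are the normalized Gegenbauer coefficients of the phase function. For diffusion on the velocity sphere \cite{rk99}, $\sigma_l\propto l(l+d-2)$.

We call the scattering \emph{polynomial of degree $N$} if
\begin{equation}
\sigma_l=\lambda\quad\text{for all } l>N,\qquad \sigma_N\ne\lambda .
\label{poly}
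\end{equation}
This is the class named in the main result. Indeed, under (\ref{poly}) the generator is $\mathcal K-\lambda$, where $\mathcal K$ has a kernel that is a polynomial of degree $N$ in $\mathbf v\cdot\mathbf v'$. The kernel is nonnegative, since it gives the transition rates between disjoint sets. It is nonzero and has mean $\lambda$, so $\lambda>0$. Dividing it by $\lambda$ gives the phase function.

We work with the transform
\begin{equation}
\hat P(s,y)=\int_0^\infty e^{-st}\langle e^{\kappa x_1(t)}\rangle\,dt,\qquad y=\kappa^2,
\end{equation}
where $x_1$ is the first component of $\mathbf r$. It turns $\Delta$ into $y$, and $\partial_t$ into $s$ up to initial values. For any radial distribution $S$ of bounded support, with moments $S_n=\int|\mathbf r|^{2n}S$,
\begin{equation}
\int e^{\kappa x_1}S=\sum_{n\ge0}\frac{m_nS_n}{(2n)!}\,y^n,\qquad
m_n=\frac{(1/2)_n}{(d/2)_n}.
\label{moments}
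\end{equation}
Here $(a)_n$ is the Pochhammer symbol. The moments determine $S$.

Let $\mu$ be the first component of $\mathbf v$, and let $\phi_l(\mu)$ be the orthonormal Gegenbauer polynomials. In this basis, multiplication by $\mu$ is a tridiagonal matrix $J$ with zero diagonal and $J_{l-1,l}=J_{l,l-1}=\sqrt{\beta_l}$, where
\begin{equation}
\beta_1=\frac1d,\qquad \beta_l=\frac{l(l+d-3)}{(2l+d-2)(2l+d-4)}\quad(l\ge2).
\end{equation}
Put $D=\mathrm{diag}[1/(s+\sigma_l)]$. Expanding $e^{\kappa x_1(t)}$ in time-ordered products and using the Markov property gives, for $|\kappa|<s$,
\begin{equation}
\hat P=\sum_{n\ge0}\kappa^n\big(\phi_0,D(JD)^n\phi_0\big)
=\cfrac{1}{s-\cfrac{\beta_1y}{s+\sigma_1-\cfrac{\beta_2y}{s+\sigma_2-\cdots}}}\;.
\label{cf}
\end{equation}
The sum runs over nearest-neighbour paths in $l$ from $0$ to $0$, and the second equality is the standard resummation of such paths \cite{flajolet}. This kind of continued fraction is familiar from the wormlike chain \cite{spakowitz}. We shall use two consequences of (\ref{cf}).

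First, the coefficient $\hat P_n(s)$ of $y^n$ is rational and $O(s^{-2n-1})$ at infinity, with poles among $-\sigma_0,\dots,-\sigma_n$. If $\sigma_n$ differs from all the earlier rates, then $-\sigma_n$ really is a pole, because only one path of length $2n$ reaches level $n$.

Second, for fixed $s>0$, let $J_s=D^{1/2}JD^{1/2}$. Then
\begin{equation}
s\hat P=\big(\phi_0,(1-\kappa J_s)^{-1}\phi_0\big)=\int\frac{d\rho_s(\xi)}{1-\kappa\xi},
\label{spectral}
\end{equation}
where $\rho_s$ is the spectral measure of $\phi_0$. The off-diagonal entries of $J_s$ are positive, so $\phi_0$ is cyclic and $\rho_s$ is supported on the whole spectrum.

We also need the transform of free motion,
\begin{equation}
G_d(u,y)=\Big\langle\frac1{u-\kappa\mu}\Big\rangle=\sum_{n\ge0}\frac{m_ny^n}{u^{2n+1}} .
\end{equation}
It is the continued fraction (\ref{cf}) with every $s+\sigma_l$, including $s+\sigma_0$, replaced by $u$. For $u=s+\lambda$ it is the transform of the ballistic shell $P_b$, the uniform measure of mass $e^{-\lambda t}$ on $|\mathbf r|=t$. With $w=\sqrt{u^2-y}$,
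\begin{equation}
G_2=\frac1w,\qquad G_3=\frac1{2\kappa}\ln\frac{u+\kappa}{u-\kappa},\qquad
G_{d+2}=\frac{d}{d-1}\,\frac{u-w^2G_d}{y}.
\end{equation}
The recurrence follows from $y(1-\mu^2)=(u-\kappa\mu)(u+\kappa\mu)-w^2$. Iterating it gives
\begin{equation}
G_d=\begin{cases}
U+\eta\,y^{-\alpha}w^{d-3}, & d\text{ even},\quad \alpha=d/2-1,\\[2pt]
U+\eta\,(w^2/y)^{(d-3)/2}G_3, & d\text{ odd}.
\end{cases}
\label{parity}
\end{equation}
Here $\eta\ne0$ is a constant and $U$ is a polynomial in $u$ and $1/y$. In counting degrees we give $s$ and $u$ degree 1 and $y$ degree 2, so that the degree of a polynomial is the order of the corresponding operator. Then $G_d$ and $U$ are homogeneous of degree $-1$ in $(u,y)$.

\section{Closed equations in even dimensions}
\label{sec:even}

In this section the scattering is polynomial of degree $N$, $u=s+\lambda$ and $G=G_d(u,y)$.

\subsection{Elimination of the angular moments}

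This step holds for any $d\ge2$. It uses the classical fact that a finite expansion of the phase function changes only finitely many levels of the recurrence \cite{inonu}. Define polynomials in $s$ and $y$ by
\begin{equation}
A_{l+1}=(s+\sigma_l)A_l-\beta_lyA_{l-1},\qquad B_{l+1}=(s+\sigma_l)B_l-\beta_lyB_{l-1},
\label{rec}
\end{equation}
with $A_0=1$, $A_1=s+\sigma_0$, $B_0=0$ and $B_1=1$. A superscript $0$ will mean that every $s+\sigma_l$ is replaced by $u$. By induction,
\begin{equation}
A_NB_{N+1}-A_{N+1}B_N=A^0_NB^0_{N+1}-A^0_{N+1}B^0_N=Cy^N,
\label{wronskian}
\end{equation}
where $C=\beta_1\cdots\beta_N$, and $C=1$ if $N=0$.

By (\ref{poly}), the continued fractions for $\hat P$ and $G$ have the same tail $\tau=\beta_{N+1}y/(u-\cdots)$. Hence
\begin{equation}
\hat P=\frac{B_{N+1}-\tau B_N}{A_{N+1}-\tau A_N},\qquad
G=\frac{B^0_{N+1}-\tau B^0_N}{A^0_{N+1}-\tau A^0_N}.
\end{equation}
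Eliminating $\tau$ gives
\begin{equation}
\hat P=\frac{a_1+b_1G}{a_2+b_2G},
\label{mobius}
\end{equation}
with the polynomial coefficients
\begin{equation}
\begin{aligned}
a_1&=B_NB^0_{N+1}-B_{N+1}B^0_N,&\qquad b_1&=B_{N+1}A^0_N-B_NA^0_{N+1},\\
a_2&=A_NB^0_{N+1}-A_{N+1}B^0_N,& b_2&=A_{N+1}A^0_N-A_NA^0_{N+1}.
\end{aligned}
\end{equation}
From (\ref{rec}) and (\ref{wronskian}) we obtain
\begin{align}
b_1a_2-a_1b_2&=C^2y^{2N},\label{det}\\
a_2+b_2G&=Cy^N\,\frac{A_{N+1}-\tau A_N}{A^0_{N+1}-\tau A^0_N},\label{den}\\
b_2(s,0)&=(\sigma_N-\lambda)\,u^N\prod_{l<N}(s+\sigma_l)\not\equiv0.\label{b2}
\end{align}
The polynomials $A_l$ and $A_l^0$ have the same part of highest degree. Therefore $a_2-Cy^N$ has degree less than $2N$, and $b_2$ has degree at most $2N$.

\subsection{The equation for the probability density}

Now let $d$ be even, and let $\bar G=U-\eta\,y^{-\alpha}w^{d-3}$ be the conjugate of $G$ under $w\to-w$. Put $W=w^2$ if $d=2$, and $W=1$ if $d\ge4$. We define
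\begin{equation}
Q(s,y)=C^{-2}\,y^{\alpha-N}\,W\,(a_2+b_2G)(a_2+b_2\bar G).
\label{Q}
\end{equation}
By (\ref{parity}), $W(G+\bar G)$ and $WG\bar G$ are polynomials in $s$, $y$ and $1/y$. The same is then true of $Q$.

Let $y\to0$ at fixed $s>0$. By (\ref{den}), the factor $a_2+b_2G$ is exactly of order $y^N$. The other factor is
\begin{equation}
a_2+b_2\bar G=(a_2+b_2G)-2\eta\,b_2\,y^{-\alpha}w^{d-3},
\end{equation}
which by (\ref{b2}) is exactly of order $y^{-\alpha}$ if $\alpha+N>0$. If $\alpha=N=0$ it equals $1+\lambda/w$, and the same conclusion holds. Thus $Q$ is a polynomial in $s$ and $y$, and is not divisible by $y$.

By the degree bounds on $a_2$ and $b_2$, the highest part of $Q$, written in $u$ and $y$, is $y^{N+\alpha}W$. Its order is therefore $2N+\max(2,d-2)$.

Multiplying (\ref{mobius}) by $Q$ and using (\ref{det}), we find
\begin{equation}
Q\hat P=H+y^{N+\alpha}WG,
\label{QP}
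\end{equation}
where
\begin{equation}
H=C^{-2}y^{\alpha-N}W\left[a_1a_2+a_1b_2(G+\bar G)+b_1b_2G\bar G\right].
\end{equation}
The function $H$ is a polynomial in $s$, $y$ and $1/y$. The other terms of (\ref{QP}) are regular at $y=0$, so $H$ is a polynomial in $s$ and $y$.

We invert (\ref{QP}) coefficient by coefficient in $y$. Polynomials in $s$ contribute only at $t=0$, and the moments determine a radial distribution. Hence, for all $\mathbf r$ and all $t>0$,
\begin{equation}
Q(\partial_t,\Delta)\,P=\Delta^{N+d/2-1}\,W(\partial_t,\Delta)\,P_b .
\label{main}
\end{equation}
The right-hand side is explicit and is concentrated on the front. Inside the cone, $Q(\partial_t,\Delta)P=0$.

\subsection{Examples and the forward-peaked limit}

For uniform scattering ($N=0$) we have $a_2=1$ and $b_2=-\lambda$. The equations inside the cone are
\begin{align}
d=2:&\quad \big(\partial_t^2+2\lambda\partial_t-\Delta\big)P=0,\\
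d=4:&\quad \big(\Delta-4\lambda\partial_t\big)P=0,\\
d=6:&\quad \Big[\Delta^2-8\lambda\Big(\partial_t+\frac\lambda9\Big)\Delta+\frac{16\lambda}{3}\,\partial_t(\partial_t+\lambda)^2\Big]P=0 .
\end{align}
The first is the known planar result \cite{ko}. The second can be checked against the solution of Paasschens \cite{paasschens}. Inside the cone that solution equals $(1-\lambda^{-1}\partial_t)K$, where $K=(\lambda/\pi t)^2e^{-\lambda r^2/t}$ is a heat kernel.

The simplest anisotropic case is the planar phase function $1+2g\cos\theta$, with $0<|g|\le1/2$. Here $a_2=\lambda gs+y/2$ and $b_2=-\lambda gsu-\lambda y/2$, which give
\begin{equation}
\Big[4\lambda g\,\partial_t^2\big(\partial_t+\lambda-\lambda g\big)+\partial_t\big(\partial_t+2\lambda-4\lambda g\big)\Delta-\Delta^2\Big]P=0 .
\end{equation}

Arbitrarily strong persistence is allowed. For a phase function proportional to $(1+\cos\theta)^N$, Rodrigues' formula gives
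\begin{equation}
g_l=\prod_{j=0}^{l-1}\frac{N-j}{N+d-1+j}.
\end{equation}
With $\lambda=ND_r$ we get $\sigma_l\to D_r\,l(l+d-2)$ as $N\to\infty$. Each moment of $P$ depends continuously on finitely many $\sigma_l$, and the support is bounded. So at each time $P$ converges weakly to the law of the diffusion of Ref.~\cite{rk99}. This limit is taken at fixed $d$, through processes that are all exactly isotropic.

\section{Absence of other closed equations}
\label{sec:none}

We return to arbitrary $d\ge2$ and arbitrary rates $\sigma_l$.

\subsection{What a closed equation implies}

It is enough to consider rotationally invariant operators. Any polynomial can be written as
\begin{equation}
M(s,\mathbf k)=\sum_jY_j(\mathbf k)\,M_j(s,k^2),
\label{harm}
\end{equation}
where the $Y_j$ are real homogeneous harmonic polynomials of degrees $n_j$, orthonormal on the unit sphere. Suppose that $M$ annihilates $P$ in $\Omega$. Then so does $Y_jM$, and so does its average over all rotations of $\mathbf k$, which is $k^{2n_j}M_j(s,k^2)$.

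So let $L(s,y)\ne0$ be a polynomial of order $K$ such that $S=L(\partial_t,\Delta)P$ vanishes in $\Omega$. Then $S$ is a distribution of order at most $K$ supported on $|\mathbf r|=t$. Such a distribution vanishes on test functions whose derivatives up to order $K$ vanish on its support (Ref.~\cite{hormander}, Theorem 2.3.3). Therefore
\begin{equation}
(|\mathbf r|^2-t^2)^{K+1}S=0 .
\label{kill}
\end{equation}

The moments $S_n(t)$ are finite sums of terms $t^ie^{-\sigma_lt}$ with $i\ge0$. Equation (\ref{kill}) says that the $(K+1)$th finite difference of $t^{-2n}S_n(t)$ with respect to $n$ vanishes. This sequence is thus a polynomial in $n$ of degree at most $K$. Lagrange interpolation at $n=0,\dots,K$ gives
\begin{equation}
S_n(t)=\sum_{\gamma\in F}\sum_j\pi_{\gamma j}(n)\,t^{2n+j}e^{-\gamma t}\qquad(n\ge0).
\label{interp}
\end{equation}
Here $F$ is a finite subset of the rates, $j$ runs over finitely many integers, and the $\pi_{\gamma j}$ are polynomials. Since $S_n$ contains no negative powers of $t$, we have $\pi_{\gamma j}(n)=0$ for the integers $n\ge0$ with $2n+j<0$.

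The coefficient of $y^n$ in $L\hat P$ is the Laplace transform of $m_nS_n/(2n)!$, plus a polynomial in $s$ due to the initial values. Its poles therefore lie in $-F$ for every $n$. The polynomial is absent for large $n$, because $\hat P_n=O(s^{-2n-1})$. Apart from finitely many powers of $y$, then, $L\hat P$ is a finite sum of series
\begin{equation}
\sum_n\pi_{\gamma j}(n)\,m_n\frac{(2n+j)!}{(2n)!}\,\frac{y^n}{(s+\gamma)^{2n+j+1}} .
\label{series}
\end{equation}

These series can be summed. If $j\ge0$, the ratio of factorials is a polynomial in $n$. If $j<0$, it is $1/[2n(2n-1)\cdots(2n+j+1)]$, and the even factors cancel against the zeros of $\pi_{\gamma j}$ noted above. In both cases the coefficient is a polynomial $\tilde\pi(n)$ times
\begin{equation}
\frac{m_n}{(2n-1)(2n-3)\cdots(2n-2i+1)}
=\frac{1}{2^i(d/2)_i}\,\frac{(1/2)_{n-i}}{(d/2+i)_{n-i}}
\end{equation}
for some $i\ge0$. The last ratio is $m_{n-i}$ in dimension $d+2i$. Up to finitely many terms, (\ref{series}) is thus a constant times
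\begin{equation}
\tilde\pi(y\partial_y)\left[y^i(s+\gamma)^{-2i-j}\,G_{d+2i}(s+\gamma,y)\right].
\end{equation}

Let $E=G_2$ for even $d$ and $E=G_3$ for odd $d$. We use (\ref{parity}) together with
\begin{equation}
y\partial_yG_2=\frac{y}{2w^2}\,G_2,\qquad y\partial_yG_3=\frac{u}{2w^2}-\frac{G_3}{2},
\end{equation}
and arrive at
\begin{equation}
L(s,y)\,\hat P(s,y)=R(s,y)+\sum_{\gamma\in F}R_\gamma(s,y)\,E(s+\gamma,y).
\label{key}
\end{equation}
The functions $R$ and $R_\gamma$ are rational. The denominator of $R_\gamma$ is a product of powers of $y$, $s+\gamma$ and $(s+\gamma)^2-y$, and that of $R$ is a product of such factors over $\gamma\in F$. For fixed $s>0$, Eq.~(\ref{key}) extends from small $\kappa$ to all non-real $\kappa$ by (\ref{spectral}).

\subsection{The scattering must be polynomial}

\emph{The rates take finitely many values.} Write $L=y^hL_1$ with $L_1(s,0)\not\equiv0$, and let $\sigma_n$ differ from all the earlier rates. The coefficient of $y^{n+h}$ in $L\hat P$ is $L_1(s,0)\hat P_n$ plus terms that are regular at $s=-\sigma_n$. Its poles lie in $-F$, while $\hat P_n$ has a pole at $-\sigma_n$. So either $\sigma_n\in F$ or $L_1(-\sigma_n,0)=0$, which leaves finitely many possibilities.

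\emph{The rates are eventually periodic.} Let $\nu$ be the law of $\mathbf v(0)\cdot\mathbf v(1)$. Then $e^{-\sigma_l}=\int[\phi_l(\mu)/\phi_l(1)]\,d\nu(\mu)$. For $d\ge3$ the integrand is bounded by 1 and tends to zero for $|\mu|<1$. Hence
\begin{equation}
e^{-\sigma_l}=\nu(\{1\})+(-1)^l\nu(\{-1\})+o(1),
\end{equation}
and a sequence of this form with finitely many values eventually has period 2.

For $d=2$, the numbers $e^{-\sigma_{|l|}}$ are the Fourier coefficients of a measure on the circle. Each level set has an indicator that is a polynomial in these coefficients, and so is itself the coefficient sequence of a measure. Helson's theorem \cite{helson} states that a sequence of zeros and ones with this property differs from a periodic sequence in finitely many places. The rates are again eventually periodic.

\emph{The rates are eventually constant.} Let $\tilde\sigma_l$ be the periodic sequence that the rates eventually follow. Since $\beta_l\to1/4$, the matrix $J_s$ is a compact perturbation of a periodic Jacobi matrix. By Weyl's theorem and Floquet theory \cite{teschl}, its essential spectrum is that of the periodic matrix on the whole line. It is symmetric about zero, and its top point $1/\kappa_*(s)$ is the Perron eigenvalue of the periodic problem. Explicitly,
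\begin{equation}
\kappa_*(s)=\min_\psi\frac{\sum_l(s+\tilde\sigma_l)\psi_l^2}{\sum_l\psi_l\psi_{l+1}},
\label{rayleigh}
\end{equation}
where $\psi$ is positive and periodic and the sums run over one period. The minimizer satisfies
\begin{equation}
(s+\tilde\sigma_l)\psi_l=\tfrac12\kappa_*(\psi_{l-1}+\psi_{l+1}).
\label{perron}
\end{equation}
By (\ref{spectral}), $\hat P$ is meromorphic in $|\kappa|<\kappa_*$. It is not meromorphic at $\kappa_*$. If it were, Stieltjes inversion would show that $\rho_s$ consists of finitely many atoms near $1/\kappa_*$, and this point would not be in the essential spectrum.

Fix $s>0$ with $L(s,\cdot)\not\equiv0$, and suppose that $\kappa_*(s)-s\notin F$. Each $E(s+\gamma,\kappa^2)$ then continues analytically to a small disc about $\kappa_*$, both from the upper and from the lower half-plane. By (\ref{key}), $\hat P$ has two meromorphic continuations to this disc. They agree on the real axis to the left of $\kappa_*$, and hence throughout the disc. This makes $\hat P$ meromorphic at $\kappa_*$, a contradiction.

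Thus $\kappa_*(s)-s\in F$ for all but finitely many $s>0$, and it takes the same value at two points $s_1<s_2$. Using the minimizer $\psi$ for $s_2$ as a trial vector for $s_1$ in (\ref{rayleigh}), we get
\begin{equation}
s_2-s_1=\kappa_*(s_2)-\kappa_*(s_1)\ge(s_2-s_1)\,\frac{\sum_l\psi_l^2}{\sum_l\psi_l\psi_{l+1}} .
\end{equation}
This requires $\sum_l(\psi_{l+1}-\psi_l)^2\le0$, so $\psi$ is constant. By (\ref{perron}), $\tilde\sigma_l$ is constant too. As $\sigma_0=0$ and the rates are not all zero, (\ref{poly}) holds for some $N$.

\subsection{Odd dimensions}

Let $d\ge3$ be odd, and suppose that a closed equation exists. The scattering is then polynomial, so (\ref{mobius}) holds. Fix $s>0$ with $L(s,\cdot)\not\equiv0$, and approach the point $\kappa=s+\lambda$ from the upper half-plane.

By (\ref{parity}), $G=f_1+f_2\ln(s+\lambda-\kappa)$ near this point, with $f_1$ and $f_2$ meromorphic and $f_2\not\equiv0$. So $G$ has infinitely many branches there, and it satisfies no nontrivial polynomial equation with meromorphic coefficients. The terms of (\ref{key}) with $\gamma\ne\lambda$ continue meromorphically through the point. Hence $L\hat P=f_3+f_4G$, with $f_3$ and $f_4$ meromorphic, and
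\begin{equation}
L\,(a_1+b_1G)=(a_2+b_2G)(f_3+f_4G).
\end{equation}
We may now equate the coefficients of the powers of $G$. The coefficient of $G^2$ gives $b_2f_4=0$, so $f_4=0$ by (\ref{b2}). The other two give $La_1=a_2f_3$ and $Lb_1=b_2f_3$. Then $L(b_1a_2-a_1b_2)=0$, which contradicts (\ref{det}). There is therefore no closed equation in odd dimensions $d\ge3$.

\subsection{The lowest order in even dimensions}

Let $d$ be even, let the scattering be polynomial, and again put $u=s+\lambda$. The constant 1 and the functions $[(s+\gamma)^2-y]^{-1/2}$ have distinct branch points, so they are linearly independent over the rational functions. Comparing the coefficients of $1/w$ in (\ref{QP}) and (\ref{key}) gives
\begin{equation}
\eta\,y^NW\,w^{d-2}\,\frac LQ=R_\lambda .
\end{equation}
In particular $\lambda\in F$, and $Q$ divides $L$ times a product of powers of $y$, $u$ and $w^2$. These three polynomials are irreducible, and we show that none of them divides $Q$.

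For $y$ this was shown in Sec.~\ref{sec:even}. The highest part of $Q$ is $y^{N+\alpha}W$, which rules out $u$, and also rules out $w^2$ if $d\ge4$.

For $d=2$ we have $Q=C^{-2}y^{-N}(a_2^2w^2-b_2^2)$. If $w^2$ divided $Q$, then $b_2$ would vanish on $y=u^2$. There $A^0_l=2^{1-l}u^l$ for $l\ge1$. Put $\psi_l=A_l/A_l^0$, so that $\psi_0=1$, and $b_2=0$ means $\psi_{N+1}=\psi_N$. The recurrence (\ref{rec}) becomes
\begin{equation}
\psi_1-\psi_0=-\frac\lambda u,\qquad
\psi_{l+1}-2\psi_l+\psi_{l-1}=-\frac{2\lambda g_l}{u}\,\psi_l\quad(l\ge1).
\end{equation}
Multiplying by $\bar\psi_l$ and summing by parts gives
\begin{equation}
\sum_{l=0}^N|\psi_{l+1}-\psi_l|^2=\frac\lambda u\Big(1+2\sum_{l=1}^Ng_l|\psi_l|^2\Big).
\end{equation}
For imaginary $u\ne0$ the left side is real and the right side is imaginary, so both vanish. This contradicts $\psi_1\ne\psi_0$.

Hence $Q$ divides $L$. For a general annihilating operator (\ref{harm}), $Q$ divides each $y^{n_j}M_j$, and therefore each $M_j$ and $M$ itself. This completes the proof of the main result.

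Nothing is gained by asking for an equation only during a window of time, such as late times. The moments of the left side of (\ref{kill}) are analytic in $t$. If they vanish on an interval they vanish for all $t>0$, and the argument above goes through unchanged.

\subsection{Equations valid across the front}

The source on the front in (\ref{main}) cannot be avoided. To see this, consider any bounded right-continuous velocity, not necessarily isotropic or Markovian. Suppose that $P$ obeys a constant-coefficient equation of order $m$ for all $\mathbf r$ and all $t>0$, and let $M_m$ be the highest part of the operator.

As $\epsilon\to0$, $\mathbf r(\epsilon t)/\epsilon$ tends to $t\,\mathbf v(0)$. Rescaling the equation shows that $M_m$ annihilates the law of $t\,\mathbf v(0)$. Its Fourier transform gives
\begin{equation}
\big\langle M_m(-\mathbf k\cdot\mathbf v(0),\mathbf k)\,e^{it\,\mathbf k\cdot\mathbf v(0)}\big\rangle=0
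\end{equation}
for $t>0$, and by analyticity for all real $t$. By the uniqueness of Fourier transforms in $t$ and by continuity, $M_m(-\mathbf k\cdot\mathbf v,\mathbf k)=0$ for every real $\mathbf k$ and every $\mathbf v$ in the support of $\mathbf v(0)$.

Each such $\mathbf v$ supplies a distinct linear factor $s+\mathbf k\cdot\mathbf v$ of $M_m$. The initial velocity therefore takes at most $m$ values. In particular, the order $2^d$ of Ref.~\cite{rk} is the lowest possible for an equation valid everywhere in that model, and no isotropic process at constant speed has such an equation for $d\ge2$.

\section{Erlang free paths in odd dimensions}
\label{sec:erlang}

In odd dimensions a finite memory restores closure. Let the particle scatter only at every $q$th event of a Poisson clock of rate $\lambda$, so that its free paths have the Erlang distribution. It starts with a fresh path and a uniform direction. Let the phase function be a polynomial of degree $N$, let $d\ge3$ be odd, and take
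\begin{equation}
q\ge2N+d-1 .
\end{equation}
The choice of $q$ follows an idea used by d'Eon \cite{deon} for time-independent transport in $d=3$, with $(N,q)=(1,4)$ and $(2,6)$.

For $0\le l,j\le N$ and $u=s+\lambda$, define
\begin{equation}
T_{lj}=\lambda^q\kappa^{j-l}\Big\langle\frac{\phi_l\phi_j}{(u-\kappa\mu)^q}\Big\rangle,\qquad
h_l=\kappa^l\sum_{i=1}^q\lambda^{i-1}\Big\langle\frac{\phi_l}{(u-\kappa\mu)^i}\Big\rangle .
\end{equation}
The matrix $T$ describes a completed free path and the vector $h$ an unfinished one. The powers of $\kappa$ amount to a diagonal change of basis. Summing over the number of completed paths, with $g=\mathrm{diag}(g_0,\dots,g_N)$, gives
\begin{equation}
\hat P=\sum_{l=0}^Nh_l\left[(1-gT)^{-1}\right]_{l0}.
\label{renewal}
\end{equation}

The density of $\mu$ is proportional to the polynomial $(1-\mu^2)^{(d-3)/2}$. The integrand in $T_{lj}$ is thus a polynomial of degree at most $q-2$ divided by $(u-\kappa\mu)^q$, and its integral contains no logarithm. So $w^{2q-2}T_{lj}$ is a polynomial in $u$, $\kappa$ and $1/\kappa$. By orthogonality and parity, $T_{lj}$ is regular at $\kappa=0$ and even in $\kappa$. Hence $w^{2q-2}T_{lj}$ is a polynomial in $s$ and $y$, and so is
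\begin{equation}
Q_q(s,y)=\det\left[w^{2q-2}(1-gT)\right].
\end{equation}
Its highest part is $w^{2(q-1)(N+1)}$. By Cramer's rule and (\ref{renewal}), $Q_q\hat P$ is a combination of the $h_l$ with polynomial coefficients.

Finally, $\kappa^l\phi_l(\mu)$ is a polynomial in $\kappa\mu$ and $\kappa^2$. Thus $h_l$ is the transform of a differential operator in $\mathbf v\cdot\nabla$ and $\Delta$ applied to $\delta(\mathbf r-\mathbf vt)$, averaged over $\mathbf v$ and multiplied by the probability that the first path is unfinished. This distribution is concentrated on the front. We conclude that
\begin{equation}
Q_q(\partial_t,\Delta)P=0\qquad\text{in }\Omega .
\end{equation}

We do not claim that this order is the lowest. For $N=0$ and $q=d-1$, the known identity $T_{00}=(\lambda/w)^{d-1}$ \cite{lecaer} shows that the smaller operator $[(\partial_t+\lambda)^2-\Delta]^{(d-1)/2}-\lambda^{d-1}$ suffices. For $d=3$ this is the Telegrapher equation of Ref.~\cite{garra}.

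\section{Conclusions}

We have determined which isotropic Markovian motions at constant speed have a closed equation for the density from a point source in an infinite medium. In even dimensions these are exactly the processes with polynomial scattering. Their equation of lowest order is (\ref{main}). It allows arbitrarily forward-peaked scattering, and its order grows only linearly with $d$.

Every other isotropic Markov process with $d\ge2$ is excluded, at every finite order. This includes anisotropic Henyey--Greenstein scattering, diffusion on the velocity sphere, and all processes in three dimensions. Equations of second order occur only for uniform scattering with $d=2$, where one has the Telegrapher equation, and with $d=4$, where one has the diffusion equation.

In odd dimensions, closed equations exist once the free paths are given an Erlang distribution of sufficiently high index. Together these results give exactly isotropic counterparts of the hypercube model in every dimension. A classification of all processes with memory is left open.

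\end{document}
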